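\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=34mm]{geometry}
\renewcommand{\baselinestretch}{1.15}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Grid-like-minors]{Greedy routing finds\\ a large grid-like-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reed and Wood showed that treewidth $c\ell^4\sqrt{\log\ell}$ forces a \emph{grid-like-minor of order $\ell$}: two families of disjoint paths whose joint intersection graph has a $K_\ell$-minor. We give a simpler proof of this theorem. We link $2\ell$ paths to one common set of vertices, and join them in pairs, greedily, through that set. Unless two of the linkages already form a grid-like-minor, some $\ell$ of the paths end up pairwise joined. The proof uses no brambles, no treewidth duality, no independent transversals and no Lov\'asz Local Lemma. It relies only on Menger's Theorem and the Kostochka--Thomason bound, both of which the original proof also uses.
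\end{abstract}

\maketitle

\section{Introduction}

By the Grid Minor Theorem of Robertson and Seymour \cite{RS}, large treewidth is always explained by a large grid minor. Chekuri and Chuzhoy \cite{CC} showed that the dependence is polynomial. Up to logarithmic factors, the exponent was lowered to $9$ by Chuzhoy and Tan \cite{CT}, and to $6$ in a recent preprint of Hajiaghayi \cite{Haj}. These proofs are long. Before any of them, Reed and Wood \cite{RW} had obtained a smaller exponent for a looser structure.

Call a set of paths in a graph a \emph{grid-like-minor of order $\ell$} if its intersection graph\footnote{This graph has a vertex for each path, and an edge for each two paths that share a vertex.} is a bipartite graph with a $K_\ell$-minor. The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Reed and Wood \cite{RW}]\label{thm:main}
There is a constant $c$ such that the following hold for every graph $G$ and integer $\ell\geq1$. If $G$ has treewidth at least $c\ell^4\sqrt{\log\ell}$, then $G$ has a grid-like-minor of order $\ell$. If $G$ has a grid-like-minor of order $\ell$, then $G$ has treewidth at least $\lceil\ell/2\rceil-1$.
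\end{theorem}

The original proof begins with a bramble, supplied by the duality theorem of Seymour and Thomas \cite{ST}. From it one extracts $\ell$ paths and a large family of disjoint paths between each two of them. If two of these $\binom{\ell}{2}$ families have a dense intersection graph, then they form a grid-like-minor. Otherwise one must select a path from \emph{every} family so that the selected paths are disjoint. This is an independent transversal problem, and it is solved with the Lov\'asz Local Lemma.

The later treatments known to us keep this selection step. Kreutzer and Tazari \cite{KT} made the proof algorithmic using a constructive Local Lemma. Wanless and Wood \cite{WW} proved the required transversal lemma by inductive counting. The recent induced version by Hickingbotham and Joret \cite{HJ} and the work on digraphs by Campos, Lopes, Nogueira and Sau \cite{CLNS} both invoke that lemma. By a different route, Hatzel, Komosa, Pilipczuk and Sorge \cite{HKPS} obtained a near-quadratic bound for the closely related brambles of congestion two, but their proof rests on the path-of-sets theorem of \cite{CC}.

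We keep the dense case of Reed and Wood, and arrange the paths so that no transversal is needed. Take $2\ell$ paths and link each of them to the \emph{same} set $S$. Any two of the paths can be joined through $S$ so long as each retains more than half of its routes to $S$. We therefore join pairs greedily, in any order, and at the end discard the paths that have lost too many routes. A direct count shows that $\ell$ paths survive. This argument, Lemma~\ref{lem:greedy}, is the new part of the paper. The starting configuration comes straight from the definition of treewidth, by a known method \cite{DJGT,LS}, so the duality theorem is not needed either. Our constant $c$ is larger than the one in \cite{RW}.

As in \cite{RW}, Theorem~\ref{thm:main} has a consequence for the cartesian product $G\,\square\,K_2$, which is formed from two copies of $G$ by joining the two copies of each vertex.

\begin{theorem}[Reed and Wood \cite{RW}]\label{thm:product}
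With $c$ as above, $K_\ell$ is a minor of $G\,\square\,K_2$ for every graph $G$ of treewidth at least $c\ell^4\sqrt{\log\ell}$.
\end{theorem}

\section{Background}

Graphs are finite and simple, `disjoint' means vertex-disjoint, and $[n]:=\{1,\dots,n\}$. For $C\subseteq V(G)$, let $N(C)$ be the set of vertices outside $C$ with a neighbour in $C$. We identify a component with its vertex set.

A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that the ends of each edge share a bag, and the bags containing any given vertex form a non-empty subtree. The \emph{treewidth} of $G$ is the least $t$ for which all bags can have size at most $t+1$. We use the basic fact that a graph with a $K_\ell$-minor has treewidth at least $\ell-1$; see \cite{Diestel}.

An \emph{$A$--$B$ path} meets $A$ exactly in its first vertex and $B$ exactly in its last vertex. We quote two theorems.

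\begin{theorem}[Menger; see \cite{Diestel}]\label{thm:menger}
For any sets $A$ and $B$ of vertices in a graph, there is a family of disjoint $A$--$B$ paths and a set $T$, consisting of one vertex from each of them, such that $T$ meets every $A$--$B$ path.
\end{theorem}

\begin{theorem}[Kostochka \cite{Kos}, Thomason \cite{Tho}]\label{thm:density}
For each $\ell\geq2$ there is a positive integer $d(\ell)\in O(\ell\sqrt{\log\ell})$ such that every $n$-vertex graph with more than $d(\ell)\,n$ edges has a $K_\ell$-minor.
\end{theorem}

\section{Main Proofs}

The first lemma provides the paths and the common set $S$. It is a variant of lemmas of Diestel, Jensen, Gorbunov and Thomassen \cite{DJGT} and of Leaf and Seymour \cite{LS}, and we prove it by their method. Kreutzer and Tazari \cite{KT} start from a similar lemma.

A \emph{comb} consists of a path, the \emph{spine}, and a set of disjoint paths, the \emph{teeth}, each of which meets the spine exactly in its first vertex. The last vertex of a tooth is its \emph{tip}. Teeth and tips are ordered along the spine. A tooth may be a single vertex, and the empty graph counts as a comb.

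\begin{lemma}\label{lem:hub}
Let $k,m\geq1$ be integers, and let $G$ have treewidth at least $(m+2)k$. Then $G$ has a set $S$ of $k$ vertices and disjoint paths $P_1,\dots,P_m$ such that, for each $i\in[m]$, there are $k$ disjoint $S$--$P_i$ paths.
\end{lemma}

\begin{proof}
Let $n:=(m+1)k$. Call a connected set $C\subseteq V(G)$ \emph{wide} if $G[C\cup N(C)]$ has no tree-decomposition in which every bag has size at most $n+k$ and some bag contains $N(C)$. Observe that:
\begin{itemize}
\item[$(*)$] If $C$ is wide, $|N(C)|\leq n$ and $|T|\leq k$, then $G[C\setminus T]$ has a wide component.
\end{itemize}
Otherwise we could attach the tree-decompositions for these components to a new bag $N(C)\cup(T\cap C)$, and $C$ would not be wide.

Choose a minimal wide set $C$ such that $G-C$ contains a comb with at most $n$ teeth whose tips include $X:=N(C)$. Such a set exists, since some component of $G$ is wide. Delete any teeth whose tips are not in $X$.

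Suppose that $|X|<n$. Let $x$ be the last tip, and let $v\in C$ be a neighbour of $x$. Divert the spine along the last tooth to $x$ and then to $v$, and replace that tooth by the one-vertex teeth $x$ and $v$. (If $X=\emptyset$, let any $v\in C$ be both the spine and the only tooth.) The tips are now $X\cup\{v\}$. So a wide component of $G[C\setminus\{v\}]$, which exists by $(*)$, contradicts the choice of $C$.

Hence $|X|=n$. Split $X$ into blocks $X_0,\dots,X_m$ of $k$ consecutive tips. Let $S:=X_0$, and let $P_i$ be the shortest subpath of the spine that meets all the teeth with tips in $X_i$. Fix $i\in[m]$. It suffices to find $k$ disjoint $X_0$--$X_i$ paths in $G':=G[X_0\cup C\cup X_i]$, since these extend along the teeth to $P_i$.

Suppose there are no such paths. By Theorem~\ref{thm:menger}, a set $T$ with $|T|<k$ separates $X_0$ from $X_i$ in $G'$, and $G'$ has disjoint $X_0$--$X_i$ paths $R_t$ $(t\in T)$ with $t\in R_t$. The set $T$ meets $C$, since $C$ is connected and every vertex of $X$ has a neighbour in $C$. So by $(*)$, $G[C\setminus T]$ has a wide component $D\subsetneq C$. The component of $G'-T$ containing $D$ misses some $A\in\{X_0,X_i\}$. Thus
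$$N(D)\subseteq T\cup(X\setminus A),$$
and for each $t\in T\cap C$, the subpath of $R_t$ from $A$ to $t$ avoids $D$. This subpath starts at a tip in $A\setminus T$ and then stays in $C$; append it to the tooth ending at that tip. We obtain a comb in $G-D$ with $n$ teeth whose tips include $T\cup(X\setminus A)$. This again contradicts the choice of $C$.
\end{proof}

The main theorem follows by combining this with the greedy argument of Section~\ref{sec:greedy}.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
A one-vertex path suffices for $\ell=1$, so assume that $\ell\geq2$. Let $d:=d(\ell)$, $m:=2\ell$ and $k:=128dm^2$. For a suitable absolute constant $c$,
$$(m+2)k=1024\,\ell^2(\ell+1)\,d(\ell)\leq c\ell^4\sqrt{\log\ell}.$$
So Lemma~\ref{lem:hub} gives a set $S$ of $k$ vertices, disjoint paths $P_1,\dots,P_m$, and a set $\LL_i$ of $k$ disjoint $S$--$P_i$ paths for each $i\in[m]$.

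For $i\neq j$, the intersection graph of $\LL_i\cup\LL_j$ is bipartite with $2k$ vertices. If it has more than $2dk$ edges, then we are done by Theorem~\ref{thm:density}. If this happens for no pair, then Lemma~\ref{lem:greedy} gives a set $I$ of $\ell$ indices and disjoint paths $Q_{i,j}$, for $i<j$ in $I$, such that $Q_{i,j}$ meets $P_i$ and $P_j$. The paths $P_i$ and the paths $Q_{i,j}$ are two families of disjoint paths, so their joint intersection graph is bipartite. It contains a subdivision of $K_\ell$ with branch vertices $P_i$ $(i\in I)$, as required.
\end{proof}

The converse also needs no brambles.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Let $G$ have treewidth $t$, and let $\PP$ be a grid-like-minor of order $\ell$ in $G$, with intersection graph $H$. In an optimal tree-decomposition of $G$, replace each bag by the set of paths in $\PP$ that meet it. Paths are connected, and paths adjacent in $H$ share a vertex, so the result is a tree-decomposition of $H$. As $H$ has no triangle, each vertex of $G$ lies on at most two paths in $\PP$. Thus the new bags have size at most $2(t+1)$. Since $H$ has a $K_\ell$-minor, $2(t+1)\geq\ell$, and so $t\geq\lceil\ell/2\rceil-1$.
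\end{proof}

For completeness, here is the deduction of Theorem~\ref{thm:product} given in \cite{RW}.

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Take a grid-like-minor of order $\ell$, and place the two sides of its bipartition in different copies of $G$. The paths are now disjoint, and any two that met in $G$ are joined by an edge. So their intersection graph in $G$, and with it $K_\ell$, is a minor of $G\,\square\,K_2$.
\end{proof}

\section{Greedy Routing}\label{sec:greedy}

It remains to treat the case in which every two linkages intersect sparsely. Two ingredients of the proof have precedents. Pairs of linkages that start at a common set are used by Chuzhoy and Tan \cite{CT}. The observation that two terminals can be joined if each can reach a majority of a middle layer goes back to the non-blocking networks of Clos \cite{Clos}.

\begin{lemma}\label{lem:greedy}
Let $\ell,d\geq1$ be integers, $m:=2\ell$ and $k:=128dm^2$. Let $S$ be a set of $k$ vertices in a graph, let $P_1,\dots,P_m$ be disjoint paths, and let $\LL_i$ be a set of $k$ disjoint $S$--$P_i$ paths for each $i\in[m]$. Suppose that the intersection graph of $\LL_i\cup\LL_j$ has at most $2dk$ edges whenever $i\neq j$. Then there is a set $I\subseteq[m]$ of size $\ell$, and a $P_i$--$P_j$ path $Q_{i,j}$ for all $i<j$ in $I$, such that the paths $Q_{i,j}$ are pairwise disjoint.
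\end{lemma}

\begin{proof}
Call the $km$ paths in $\LL_1\cup\dots\cup\LL_m$ \emph{legs}. Since $|S|=k$, each $s\in S$ is the first vertex of exactly one leg $L_i(s)$ in $\LL_i$. For all $i,j\in[m]$, including $i=j$, at most $2dk$ pairs in $\LL_i\times\LL_j$ intersect. Call a leg \emph{heavy} if it meets more than $16dm$ legs, itself included. The number of heavy legs is at most
$$\frac{2dk\cdot m^2}{16dm}=\frac{km}{8}.$$

An \emph{$ij$-link} is a subgraph $L_i(s)\cup L_j(s)$, where $s\in S$ and neither leg is heavy. It is connected, and so contains a $P_i$--$P_j$ path. Consider the pairs $i<j$ in any order. For each pair, choose an $ij$-link disjoint from all the links chosen so far; if there is none, skip the pair.

The chosen links comprise fewer than $m^2$ legs, none of them heavy. So they meet at most $m^2\cdot16dm=km/8$ legs. Call a leg \emph{spoiled} if it is heavy or meets a chosen link. At most $km/4$ legs are spoiled, so at most $m/2=\ell$ of the sets $\LL_i$ contain $k/2$ or more spoiled legs. Let $I$ consist of $\ell$ of the other indices.

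Let $i<j$ be in $I$. Fewer than $k$ legs in $\LL_i\cup\LL_j$ are spoiled, so for some $s\in S$, neither $L_i(s)$ nor $L_j(s)$ is spoiled. Their union is an $ij$-link disjoint from every chosen link. Hence the pair $i,j$ was not skipped. Take $Q_{i,j}$ inside the link that was chosen for it.
\end{proof}

We close by noting what the common set $S$ achieves. If each pair $i,j$ has its own family of paths, then a greedy choice may exhaust some families, and each such loss costs an \emph{edge} of the intended complete graph. In Lemma~\ref{lem:greedy} each family belongs to a single index, so its loss costs only a \emph{vertex}. What remains is still a complete graph, and starting with $2\ell$ vertices pays for all the losses.

\end{document}
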